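\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\BR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\newtheorem*{maintheorem}{Theorem 1}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduced measures]{A short proof of the existence of reduced measures for Dirichlet operators under the sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Klimsiak's theorem on reduced measures for the equation $-Au=f(\cdot,u)+\mu$, where $A$ generates a symmetric Markov semigroup and $f$ satisfies the sign condition. The truncated equations are solved by monotone iteration, and the mass lost in the limit is located by one inequality for excessive functions. The proof uses no stochastic calculus, Kato inequality, Schauder theorem or inverse maximum principle.
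\end{abstract}

\maketitle

\section{Introduction}

{\bf Statement of the problem.} Let $E$ be a locally compact separable metric space with a Radon measure $m$ of full support. Let $A$ be the generator of a regular transient symmetric Dirichlet form on $L^2(E;m)$ which has a Green function $G$. Fix a strictly positive excessive function $\rho$, and write $\MM_\rho$ for the space of signed Borel measures with $\|\mu\|_\rho:=\int\rho\,d|\mu|<\infty$. For $\mu\in\MM_\rho$ we consider the equation
\begin{equation}\label{eq}
-Au=f(\cdot,u)+\mu ,
\end{equation}
where $f$ is a Carath\'eodory function with $yf(x,y)\le0$. No monotonicity or growth restriction is placed on $f$. A solution is a function $u$ such that $f(\cdot,u)\in L^1(E;\rho\cdot m)$ and
\[
u(x)=\int_EG(x,y)f(y,u(y))\,m(dy)+\int_EG(x,y)\,\mu(dy)\quad m\text{-a.e.}
\]
The measure $\mu$ is called \emph{good} if a solution exists, and $\GG(f)$ is the set of good measures. We write $\mu=\mu_d+\mu_c$, where $\mu_d$ does not charge sets of zero capacity and $\mu_c$ is carried by such a set.

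\medskip
{\bf Main result.} We prove the following theorem of Klimsiak \cite[Theorem 2]{K21} under its original hypotheses. These are recalled in Section \ref{sec2}.

\begin{maintheorem}
Let $f$ satisfy {\rm Car), Sig), Int), qM)}, let $\mu\in\MM_\rho$, and suppose that some good measure is $\le\mu$.
\begin{enumerate}[\rm(1)]
\item There is a largest good measure $\mu^*\le\mu$.
\item Let $\phi\in L^1(E;\rho\cdot m)$ be strictly positive and $f_n:=\max\{f,-n\phi\}$. For each $n\ge1$ the equation $-Au=f_n(\cdot,u)+\mu$ has a maximal solution $u_n$, and $u_n\searrow u^*$ $m$-a.e. The limit $u^*$ is the maximal solution of $-Au=f(\cdot,u)+\mu^*$ and the maximal subsolution of \eqref{eq}.
\item $\mu^*=\mu_d-\mu_c^-+\nu$ for some measure $\nu$ with $0\le\nu\le\mu_c^+$.
\end{enumerate}
\end{maintheorem}

The proof has two ingredients. First, if the nonlinearity is bounded by an integrable function, a monotone iteration started from above converges to a solution that dominates every subsolution (Proposition \ref{iter}). This produces $u_n$. Second, if $h_n\ge0$ converge a.e., are bounded in a quasi-integrable sense, and have potentials below the potential of $\lambda$, then the mass they lose in the limit is a part of $\lambda$ carried by a polar set (Proposition \ref{conc}). We apply this to $h_n=f_n^-(\cdot,u_n)$. One choice of $\lambda$ gives (3), and another gives (1).

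Theorems 1, 3 and 4 of \cite{K21} follow in a few lines each (Corollaries \ref{subsuper}, \ref{unordered} and \ref{proj}). Theorem 5 of \cite{K21}, on admissible measures, is not treated here.

\medskip
{\bf Comments on the literature.} B\'enilan and Brezis \cite{BB} found that \eqref{eq} may have no solution. Reduced measures, and their construction by truncating $f$, are due to Brezis, Marcus and Ponce \cite{BMP}, for $A=\Delta$ and monotone $f$. For $A=\Delta$ under the sign condition, Ponce \cite{Po} obtained them by Perron's method; see also \cite{MP}. Dirichlet operators with monotone $f$ were treated in \cite{K16}.

The only earlier proof of Theorem 1 that we know is the one in \cite{K21}. There $u_n$ is built from the Tanaka--Meyer formula, the lattice property of subsolutions, Schauder's theorem and Perron's method. The limit is identified by means of additive functionals, reducing sequences of stopping times, an estimate for backward stochastic equations, the Riesz decomposition of \cite{GG} and the inverse maximum principle \cite{DP,K16}. Assertion (3) is derived afterwards, using the existence theorem of \cite{KR} for diffuse data. We use none of these results. The recent sub- and supersolution method of \cite{K26}, for a related problem, also rests on compactness and a Kato-type inequality.

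Our tools have classical sources. Monotone iteration with a shifted resolvent goes back to Amann and Sattinger \cite{Am,Sa}. Reaching extremal solutions through inf- or sup-convolutions of the nonlinearity is an idea we take from Lepeltier and San Mart\'in \cite{LSM}. Excessive majorants given by the supremum along a path, and the construction of measures from majorants by the Hahn--Banach theorem, are familiar from optimal stopping and balayage theory (see \cite{DM}). The proof of Lemma \ref{lin}(c) follows \cite[Lemma 3.1]{K16}. Our contribution is Proposition \ref{conc} and the way these tools are combined.

\section{Notation, standard facts and standing assumptions}\label{sec2}

Relations between functions hold $m$-a.e. unless a point is specified. Let $(\EE,D(\EE))$ be the Dirichlet form of $A$. For open $U$ put
\[
Cap(U)=\inf\{\EE(w,w):w\in D(\EE),\ w\ge\one_U\},
\]
and extend $Cap$ to all sets by outer regularity. Transience provides a function $g_0>0$ with $\int|w|g_0\,dm\le\EE(w,w)^{1/2}$ on the extended Dirichlet space.

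Let $(X_t,P_x)$ be the associated Hunt process, with lifetime $\zeta$, transition function $(P_t)$ and resolvent $(R_\alpha)_{\alpha\ge0}$, and let $R=R_0$. Functions vanish at the cemetery point. As in \cite{K21}, we fix a bounded strictly positive Borel function $\varrho\in L^1(E;m)\cap L^2(E;m)$ such that $R\varrho$ is bounded and $R\varrho\le\rho$. Multiplying $\varrho$ by a constant, we may assume that
\[
0<\pi:=R\varrho\le\rho\wedge1\quad\text{everywhere}.
\]
We write $L^1_\rho=L^1(E;\rho\cdot m)$, identify $h\in L^1_\rho$ with $h\cdot m\in\MM_\rho$, and abbreviate $f(\cdot,u(\cdot))$ to $f(u)$.

\subsection{Facts from potential theory}
We use the following textbook facts.

\begin{enumerate}[(F1)]
\item For all $t>0$ and $x\in E$ we have $P_t(x,\cdot)\ll m$. Each $R_\alpha$ has a symmetric density, which for $\alpha=0$ is $G$ \cite[Lemma 4.2.4, Theorem 4.2.4]{FOT}. Thus $R_\alpha$ acts on measures, and $\int g\,R_\alpha\lambda\,dm=\int R_\alpha g\,d\lambda$ for positive $g$ and $\lambda$. In particular $R|\lambda|\in L^1(E;\varrho\cdot m)$ for $\lambda\in\MM_\rho$. The same duality carries the resolvent identities over to $\lambda\in\MM_\rho$: for $\alpha>0$,
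\begin{equation}\label{res}
R\lambda=R_\alpha(\lambda+\alpha R\lambda)=\sum_{i\ge0}(\alpha R_\alpha)^iR_\alpha\lambda .
\end{equation}

\item Potentials of positive measures are excessive. Finite minima and countable sums of excessive functions are excessive. If $s$ is excessive, then $t\mapsto s(X_t)$ is a.s. right-continuous, and $\sup_{t\ge0}s(X_t)<\infty$ $P_x$-a.s. whenever $s(x)<\infty$ \cite[Section II.2]{BG}. Hence, if $s<\infty$ a.e., the set $\{s=\infty\}$ is $m$-polar, and so has zero capacity \cite[Theorem 4.2.1]{FOT}.

\item Every excessive $p$ is the pointwise increasing limit of potentials $Rg_k$ with $g_k\ge0$. (Take $g_k=k(p^k-kR_kp^k)$, where $p^k=p\wedge k\pi$; then $Rg_k=kR_kp^k$.) By duality, for $h\ge0$ and $\lambda\ge0$,
\begin{equation}\label{mass}
Rh\le R\lambda\quad\Longrightarrow\quad\int p\,h\,dm\le\int p\,d\lambda\quad\text{for every excessive }p.
\end{equation}

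\item Let $T_U$ be the hitting time of an open set $U$. The functions
\[
e_U(x)=P_x(T_U<\infty),\qquad \pi_U(x)=\mathbb E_x\int_{T_U}^\infty\varrho(X_t)\,dt
\]
are excessive, and on $U$ they equal $1$ and $\pi$ respectively \cite[Section II.2]{BG}. If $Cap(U)<\infty$, then $e_U$ is the $0$-order equilibrium potential of $U$ \cite[Theorem 4.3.3]{FOT}, so $\int e_Ug_0\,dm\le Cap(U)^{1/2}$. Along an exhaustion of $E$ by compact sets $K$, quasi-left continuity gives $\lim T_{E\setminus K}\ge\zeta$, so $\pi_{E\setminus K}\searrow0$.
\end{enumerate}

\subsection{Assumptions on the nonlinearity}
These are the standing assumptions of \cite[Section 5]{K21}.
\begin{enumerate}
\item[Car)] $f(\cdot,y)$ is Borel for every $y$, and $f(x,\cdot)$ is continuous for a.e. $x$.
\item[Sig)] For every $y\in\BR$, $yf(\cdot,y)\le0$ a.e.
\item[Int)] If $a\le b$ belong to $L^1(E;\varrho\cdot m)$ and $f(a),f(b)\in L^1_\rho$, then $\sup_{a\le y\le b}|f(\cdot,y)|\in L^1_\rho$.
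\item[qM)] For every $M>0$ the function $\sup_{|y|\le M}|f(\cdot,y)|$ is locally quasi-integrable. That is, for every compact $K$ and $\varepsilon>0$ it is $m$-integrable over $K\setminus O$ for some open $O$ with $Cap(O)\le\varepsilon$.
\end{enumerate}
After changing $f$ on a null set of points $x$, we may assume that continuity and the sign condition hold for all $x$ and $y$. In particular $f(\cdot,0)=0$.

\begin{definition}
A Borel function $v$ is a \emph{subsolution} for $(f,\mu)$ if $f(v)\in L^1_\rho$ and $v=R(f(v)+\gamma)$ for some $\gamma\in\MM_\rho$ with $\gamma\le\mu$. \emph{Supersolutions} and \emph{solutions} correspond to $\gamma\ge\mu$ and $\gamma=\mu$. A \emph{maximal} solution or subsolution is one that dominates all the others.
\end{definition}

Thus a subsolution exists exactly when some good measure is $\le\mu$.

\section{Green potentials}

Let $\PP$ be the space of Borel functions $v$ such that $|v|\le R\sigma$ for some positive $\sigma\in\MM_\rho$.

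\begin{lemma}\label{lin}
Let $\lambda\in\MM_\rho$.
\begin{enumerate}[\rm(a)]
\item If $v\in\PP$, $\alpha>0$ and $v\le R_\alpha(\lambda+\alpha v)$, then $v\le R\lambda$. The same holds with equalities.
\item If $v=R(h+\lambda)$, where $h\in L^1_\rho$ and $h\le0$ on $\{v\ge0\}$, then $v\le R\lambda^+$.
\item If $R\lambda=0$, then $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{res}, $z=v-R\lambda$ satisfies $z\le\alpha R_\alpha z$. Hence $z\le(\alpha R_\alpha)^iR\sigma$ for all $i$, where $|z|\le R\sigma$. The right side is the tail of the convergent series \eqref{res} for $\sigma$, so $z\le0$. For equalities, apply this also to $-v$ and $-\lambda$.

(b) Put $h_\alpha=(h-\alpha v^-)^+$. Then $h+\alpha v\le h_\alpha+\alpha v^+$, so \eqref{res} gives
\[
v^+\le R_\alpha(h_\alpha+\lambda^++\alpha v^+).
\]
By (a), $v^+\le R(h_\alpha+\lambda^+)$. As $\alpha\to\infty$, we have $h^+\ge h_\alpha\searrow0$, and the claim follows.

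(c) By \eqref{res}, $R_\alpha\lambda=0$. Hence $\int\alpha R_\alpha(\psi\pi)\,d\lambda=0$ for $\psi\in C_b(E)$. The integrand is bounded by $\|\psi\|_\infty\pi$, and by (F2) it tends to $\psi\pi$ at every point as $\alpha\to\infty$. So the finite measure $\pi\cdot\lambda$ vanishes, and $\pi>0$.
\end{proof}

The next result is the core of the proof.

\begin{proposition}\label{conc}
Let $s$ be excessive and finite a.e., and let $N=\{s=\infty\}$. Let $h_n\ge0$ be Borel functions and let $\lambda\in\MM_\rho$ be positive. Assume that
\begin{enumerate}[\rm(i)]
\item $h_n\to h$ and $Rh_n\to z$ a.e.;
\item $\sup_nh_n$ is $m$-integrable over $\{s<j\pi\}$ for every $j\ge1$;
\item $Rh_n\le R\lambda$ for every $n$.
\end{enumerate}
Then $h\in L^1_\rho$, and $z=R(h+\tau)$ for some measure $\tau$ with $0\le\tau\le\one_N\cdot\lambda$.
\end{proposition}

\begin{proof}
By \eqref{mass} with $p=\rho$ and Fatou's lemma, $h\in L^1_\rho$. Fix a Borel function $g$ with $|g|\le\varrho$ and put $\eta=Rg$, so that $|\eta|\le\pi$ everywhere. We first prove that
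\begin{equation}\label{key}
\int g\,(z-Rh)\,dm\le\int_N\eta^+\,d\lambda .
\end{equation}

{\bf Step 1.} \emph{Excessive majorants.} Set
\[
\xi_j=\eta^+\wedge\frac sj,\qquad Y_j=\sup_{t>0}\xi_j(X_t),\qquad p_j(x)=\pi(x)\wedge\mathbb E_xY_j .
\]
Since $\eta$ is a difference of bounded excessive functions, $\eta(X_t)$ and $\xi_j(X_t)$ are a.s. right-continuous. So the supremum may be taken over rational $t$, and $p_j\ge\xi_j$ everywhere. By the Markov property,
\[
P_r(\mathbb E_\cdot Y_j)(x)=\mathbb E_x\sup_{t>r}\xi_j(X_t)\nearrow\mathbb E_xY_j\quad\text{as }r\searrow0.
\]
Hence $p_j$ is excessive. The sequence $(p_j)$ decreases, and we claim that
\begin{equation}\label{pj}
\lim_jp_j(x)\le\eta^+(x)\one_N(x)\quad\text{for every }x\in E.
\end{equation}
If $x\notin N$, then $s(X)$ is $P_x$-a.s. bounded, so $Y_j\to0$. Now let $x\in N$ and $r>0$. As $m(N)=0$, (F1) gives $X_r\notin N$ $P_x$-a.s., so $s(X)$ is bounded on $[r,\infty)$. Therefore $\lim_jY_j\le\sup_{0<t<r}\eta^+(X_t)$, and the right side tends to $\eta^+(x)$ as $r\searrow0$. Since $0\le Y_j\le1$, \eqref{pj} follows by bounded convergence.

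{\bf Step 2.} \emph{Proof of \eqref{key}.} From $\eta=(\eta-s/j)^++\xi_j-\eta^-$ we get
\[
\eta\,(h_n-h)\le\Big(\eta-\frac sj\Big)^+|h_n-h|+p_jh_n+\pi\,(h-h_n)^+ .
\]
The first term on the right is at most $\one_{\{s<j\pi\}}\sup_kh_k$, and the third is at most $\rho h$. So their integrals tend to $0$ as $n\to\infty$. By \eqref{mass}, the integral of the second is at most $\int p_j\,d\lambda$. Using dominated convergence, justified by (iii), and duality, we obtain
\[
\int g\,(z-Rh)\,dm=\lim_n\int\eta\,(h_n-h)\,dm\le\int p_j\,d\lambda .
\]
Let $j\to\infty$. Since $p_j\le\rho$, \eqref{pj} yields \eqref{key}.

{\bf Step 3.} \emph{The measure $\tau$.} By homogeneity, \eqref{key} holds on the vector space of Borel functions $g$ with $g/\varrho$ bounded. Applied to $\pm g$, it shows that
\[
\ell(Rg):=\int g\,(z-Rh)\,dm
\]
is a well defined linear functional on a subspace of $L^1(N;\lambda)$. By the Hahn--Banach theorem, $\ell$ extends to $L^1(N;\lambda)$ with $\ell(\xi)\le\int_N\xi^+\,d\lambda$. For $\xi\ge0$ this gives $0\le\ell(\xi)\le\int_N\xi\,d\lambda$. As $\lambda$ is $\sigma$-finite, $\ell$ is integration against a measure $\tau$ with $0\le\tau\le\one_N\cdot\lambda$. Thus
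\[
\int g\,(z-Rh)\,dm=\int Rg\,d\tau=\int g\,R\tau\,dm
\]
for all such $g$, and so $z-Rh=R\tau$.
\end{proof}

\section{Sub- and supersolutions by monotone iteration}

\begin{proposition}\label{iter}
Let $\mu\in\MM_\rho$, and let $F$ satisfy {\rm Car)} and $|F(x,y)|\le H(x)$ with $H\in L^1_\rho$. Then there is a solution for $(F,\mu)$ that dominates every subsolution for $(F,\mu)$.
\end{proposition}

\begin{proof}
For $k\ge1$ put
\[
F_k(x,y)=\sup_{t\ge0}\{F(x,y-t)-kt\}.
\]
Then $F\le F_{k+1}\le F_k\le H$, and $F_k(x,y)+ky=\sup_{y'\le y}\{F(x,y')+ky'\}$ is non-decreasing in $y$. Only $t\le2H(x)/k$ matters in the supremum. Hence $F_k$ satisfies Car), and for a.e. $x$,
\begin{equation}\label{Fk}
y_k\to y\quad\Longrightarrow\quad F_k(x,y_k)\to F(x,y).
\end{equation}
The map
\[
\Phi_k:\PP\to\PP,\qquad \Phi_kv=R_k\big(F_k(v)+kv+\mu\big),
\]
preserves order. By \eqref{res}, every subsolution $v$ satisfies $v\le\Phi_kv$. Note that $R(\mu-H)$ is a subsolution, and that $w_0:=R(\mu+H)$ dominates all subsolutions.

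Suppose that $w_{k-1}=R(g+\mu)$ dominates all subsolutions, where $g\in L^1_\rho$ and $g\ge F_k(w_{k-1})$. This is true for $k=1$. By \eqref{res}, $\Phi_kw_{k-1}\le w_{k-1}$. So the iterates $\Phi_k^iw_{k-1}$ decrease in $i$ and stay above every subsolution, in particular above $R(\mu-H)$. By dominated convergence their limit $w_k$ satisfies $w_k=\Phi_kw_k$. Lemma \ref{lin}(a) now gives
\[
w_k=R(F_k(w_k)+\mu).
\]
Since $F_k\ge F_{k+1}$, the induction continues.

The functions $w_k$ decrease to a function $w$ that dominates all subsolutions. By \eqref{Fk} and dominated convergence, $w=R(F(w)+\mu)$.
\end{proof}

The following corollary is \cite[Theorem 1]{K21}. It is not needed for our Theorem 1.

\begin{corollary}\label{subsuper}
Assume {\rm Car)} and {\rm Int)}. If $\underline u\le\overline u$ are a subsolution and a supersolution for $(f,\mu)$, then among the solutions lying between them there is a maximal one.
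\end{corollary}

\begin{proof}
By Int), Proposition \ref{iter} applies to $F(x,y)=f(x,(y\vee\underline u(x))\wedge\overline u(x))$. The resulting solution $w$ dominates every subsolution for $(f,\mu)$ lying in $[\underline u,\overline u]$, including $\underline u$. We have $w-\overline u=R(F(w)-f(\overline u)+\lambda)$ with $\lambda\le0$, and $F(w)=f(\overline u)$ on $\{w\ge\overline u\}$. So $w\le\overline u$ by Lemma \ref{lin}(b), and $F(w)=f(w)$.
\end{proof}

\section{Existence of the maximal good measure}

From now on Car), Sig), Int) and qM) are assumed. The last of these enters only through the next lemma.

\begin{lemma}\label{barrier}
Let $\mu\in\MM_\rho$ and $V=\sup_{0\le y\le R\mu^+}|f(\cdot,y)|$. There is an excessive function $s$, finite a.e., such that $V$ is $m$-integrable over $\{s<j\pi\}$ for every $j\ge1$.
\end{lemma}

\begin{proof}
By (F4), choose compact sets $K_j$ with $\int\pi_{E\setminus K_j}\,\varrho\,dm\le2^{-j}$. By qM), choose open sets $O_j$ with $Cap(O_j)\le4^{-j}$ such that $\sup_{|y|\le j}|f(\cdot,y)|$ is integrable over $K_j\setminus O_j$. By (F4), the excessive function
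\[
s=R\mu^++\sum_{j\ge1}j\,\big(e_{O_j}+\pi_{E\setminus K_j}\big)
\]
is finite a.e. If $s(x)<j\pi(x)$, then $R\mu^+(x)<j$, $e_{O_j}(x)<1$ and $\pi_{E\setminus K_j}(x)<\pi(x)$. Hence $x\in K_j\setminus O_j$ and $V(x)\le\sup_{|y|\le j}|f(x,y)|$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Fix a subsolution $\underline u$ for $(f,\mu)$. We have $f\le f_{n+1}\le f_n$, $|f_n|\le|f_{n+1}|\le|f|$ and $f_n^+=f^+$. Hence every subsolution for $(f,\mu)$ or for $(f_{n+1},\mu)$ is a subsolution for $(f_n,\mu)$.

{\bf Step 1.} \emph{There is a solution $u_n$ for $(f_n,\mu)$ that dominates every subsolution for $(f_n,\mu)$.}

Let $v$ be such a subsolution and put $b_v=\min\{\underline u,v,0\}$. By Sig), $0\le f(b_v)\le f^+(\underline u)+f_n^+(v)\in L^1_\rho$. So by Int),
\[
H_v:=\sup_{b_v\le y\le0}f(\cdot,y)\in L^1_\rho .
\]
The function $F^v(x,y)=f_n(x,y\vee b_v(x))$ lies between $-n\phi$ and $H_v$. For functions $\ge b_v$, being a solution or a subsolution means the same for $F^v$ as for $f_n$. Hence Proposition \ref{iter} gives a solution $w_v$ for $(f_n,\mu)$ that dominates all subsolutions $\ge b_v$, among them $\underline u$ and $v$.

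Put $u_n=w_{\underline u}$. For any $v$ as above, $w_v$ is a solution with $w_v\ge\underline u\ge b_{\underline u}$. Therefore $v\le w_v\le u_n$.

{\bf Step 2.} \emph{Passage to the limit.} By Step 1, $u_n\ge u_{n+1}$. By Sig) and Lemma \ref{lin}(b), applied to $\pm u_n$,
\[
-R\mu^-\le u_n\le R\mu^+ .
\]
So $u_n$ decreases to a function $u^*\ge-R\mu^-$, and $u^*$ dominates every subsolution for $(f,\mu)$.

Put $H=H_{\underline u}$ and $h_n=f_n^-(u_n)$. Since $\underline u\le u_n\le R\mu^+$, we have $f^+(u_n)\le H$ and $h_n\le V$. Since $\phi>0$, we have $h_n\to f^-(u^*)$. By dominated convergence,
\begin{equation}\label{Rhn}
Rh_n=R\big(f^+(u_n)+\mu\big)-u_n\ \longrightarrow\ z:=R\big(f^+(u^*)+\mu\big)-u^* .
\end{equation}
Thus (i) and (ii) of Proposition \ref{conc} hold, with $s$ from Lemma \ref{barrier}. The set $N=\{s=\infty\}$ has zero measure and zero capacity.

{\bf Step 3.} \emph{The lost mass.} Suppose that
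\begin{equation}\label{minor}
R(g+\gamma)\le u^*\quad\text{for some }g\in L^1_\rho\text{ and }\gamma\in\MM_\rho\text{ with }\gamma\le\mu .
\end{equation}
As $u_n\ge u^*$, the equality in \eqref{Rhn} gives $Rh_n\le R\lambda$ for the positive measure
\[
\lambda=(H+|g|)\cdot m+(\mu-\gamma).
\]
Proposition \ref{conc} shows that $f^-(u^*)\in L^1_\rho$ and $z=R(f^-(u^*)+\tau)$, where $0\le\tau\le\one_N\cdot\lambda$. In other words, $f(u^*)\in L^1_\rho$ and
\begin{equation}\label{final}
u^*=R\big(f(u^*)+\mu-\tau\big),\qquad 0\le\tau\le\one_N\cdot(\mu-\gamma).
\end{equation}
By Lemma \ref{lin}(c), $\tau$ does not depend on the pair $(g,\gamma)$. We now choose this pair in two ways.

By Step 2, \eqref{minor} holds with $g=0$ and $\gamma=-\mu^-$. So \eqref{final} shows that $\mu^*:=\mu-\tau$ is good and that $0\le\tau\le\one_N\cdot\mu^+\le\mu_c^+$. This is (3), with $\nu=\mu_c^+-\tau$.

Next, let $\gamma\le\mu$ be good, with a solution $v=R(f(v)+\gamma)$. Then $v$ is a subsolution for $(f,\mu)$, so $v\le u^*$, and \eqref{minor} holds with $g=f(v)$. By \eqref{final}, $\tau\le\mu-\gamma$, that is, $\gamma\le\mu^*$. This proves (1).

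Finally, $u^*$ is a solution for $(f,\mu^*)$. Every such solution is a subsolution for $(f,\mu)$, and $u^*$ dominates all these subsolutions. Together with Steps 1 and 2, this proves (2).
\end{proof}

\begin{remark}
(a) The proof uses only half of each integrability hypothesis: Int) on intervals $[a,0]$, and qM) for $0\le y\le M$.

(b) Condition qM) is a standing assumption in \cite[Section 5]{K21}, although it is not repeated in the introduction of that paper. It cannot be omitted. Take $A=d^2/dx^2$ on $(-1,1)$ with zero boundary values, $\rho=1$, $f(x,y)=-y/|x|$ for $x\ne0$, and $\mu=\delta_0$. Then $0$ is good and $\mu_c=0$, so (3) would make $\mu$ good. A solution $u$ would be continuous, non-negative by Lemma \ref{lin}(b), and zero at $0$ because $u/|x|$ is integrable. This contradicts $u'(0+)-u'(0-)=-1$.

(c) The version of the theorem in \cite[Theorem 5.2]{K21} also records the limit of $\mathbb E_xu(X_{\tau_k})$ along reducing sequences. That formula is a property of all Green potentials \cite[Theorem 3.7]{K16}. It is not part of \cite[Theorem 2]{K21}, and we neither use nor reprove it.
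\end{remark}

\section{Good measures and the metric projection}

The first consequence is \cite[Theorem 3]{K21}.

\begin{corollary}\label{unordered}
If \eqref{eq} has a subsolution and a supersolution, not necessarily ordered, then it has a maximal solution. In particular, a measure lying between two good measures is good.
\end{corollary}

\begin{proof}
Let $\underline u$ be a subsolution and let $\gamma\ge\mu$ be good. Since $\gamma^*=\gamma$, Theorem 1 gives a solution $\overline u$ for $(f,\gamma)$ that dominates every subsolution for $(f,\gamma)$, including $\underline u$. By Corollary \ref{subsuper}, $\mu$ is good. Hence $\mu^*=\mu$, and $u^*$ is the maximal solution.
\end{proof}

Theorem 1 also applies to $-f(x,-y)$. So if some good measure is $\ge\mu$, there is a smallest one, denoted by $\mu_*$. Since $0$ is good, we may define
\[
\Pi_f(\mu)=(\mu^+)^*+(-\mu^-)_*,\qquad\mu\in\MM_\rho .
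\]
The next result contains \cite[Theorem 4]{K21}, where $\Pi_f$ is shown to be continuous. It shows that the Lipschitz estimate known for monotone $f$ \cite{BMP,K16} remains true under the sign condition.

\begin{corollary}\label{proj}
The set $\GG(f)$ is convex and closed in $\MM_\rho$. For every $\mu\in\MM_\rho$, the measure $\Pi_f(\mu)$ is the unique point of $\GG(f)$ nearest to $\mu$. Moreover,
\[
|\Pi_f(\mu)-\Pi_f(\nu)|\le|\mu-\nu|,\qquad\mu,\nu\in\MM_\rho .
\]
\end{corollary}

\begin{proof}
Given $\mu$ and $\nu$, put $\sigma=|\mu|+|\nu|$. Write $(-\sigma)_*=a\cdot\sigma$ and $\sigma^*=b\cdot\sigma$, where $-1\le a\le0\le b\le1$. By extremality of these two measures and Corollary \ref{unordered}, a measure $\theta\cdot\sigma$ with $|\theta|\le1$ is good if and only if $a\le\theta\le b$ $\sigma$-a.e. This gives convexity. It also gives
\[
\Pi_f(\theta\cdot\sigma)=(\theta^+\wedge b)\cdot\sigma+((-\theta^-)\vee a)\cdot\sigma=\big((\theta\wedge b)\vee a\big)\cdot\sigma .
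\]
So $\Pi_f$ acts on the densities of $\mu$ and $\nu$ as the pointwise projection onto $[a,b]$. The Lipschitz estimate follows, and so does $\|\mu-\Pi_f(\mu)\|_\rho<\|\mu-\nu\|_\rho$ for good $\nu\ne\Pi_f(\mu)$. Finally, $\GG(f)$ is the set of fixed points of the continuous map $\Pi_f$, so it is closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, On the existence of positive solutions of nonlinear elliptic boundary value problems, \emph{Indiana Univ. Math. J.} 21 (1971), 125--146.

\bibitem{BB} Ph. B\'enilan, H. Brezis, Nonlinear problems related to the Thomas--Fermi equation, \emph{J. Evol. Equ.} 3 (2003), 673--770.

\bibitem{BG} R. M. Blumenthal, R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{BMP} H. Brezis, M. Marcus, A. C. Ponce, Nonlinear elliptic equations with measures revisited, in: \emph{Mathematical Aspects of Nonlinear Dispersive Equations}, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 55--109.

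\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and Potential C}, North-Holland, 1988.

\bibitem{DP} L. Dupaigne, A. C. Ponce, Singularities of positive supersolutions in elliptic PDEs, \emph{Selecta Math. (N.S.)} 10 (2004), 341--358.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., De Gruyter, 2011.

\bibitem{GG} R. K. Getoor, J. Glover, Riesz decompositions in Markov process theory, \emph{Trans. Amer. Math. Soc.} 285 (1984), 107--132.

\bibitem{K16} T. Klimsiak, Reduced measures for semilinear elliptic equations involving Dirichlet operators, \emph{Calc. Var. Partial Differential Equations} 55 (2016); arXiv:1612.07280.

\bibitem{K21} T. Klimsiak, Nonlinear elliptic equations with integro-differential divergence form operators and measure data under sign condition on the nonlinearity, arXiv:2111.04393.

\bibitem{K26} T. Klimsiak, Positive solutions for sublinear equations with compact positivity-improving resolvent, arXiv:2605.10570.

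\bibitem{KR} T. Klimsiak, A. Rozkosz, On semilinear elliptic equations with diffuse measures, \emph{NoDEA} 25 (2018); arXiv:1801.00633.

\bibitem{LSM} J.-P. Lepeltier, J. San Mart\'in, Backward stochastic differential equations with continuous coefficient, \emph{Statist. Probab. Lett.} 32 (1997), 425--430.

\bibitem{MP} M. Montenegro, A. C. Ponce, The sub-supersolution method for weak solutions, \emph{Proc. Amer. Math. Soc.} 136 (2008), 2429--2438.

\bibitem{Po} A. C. Ponce, \emph{Selected problems on elliptic equations involving measures}, arXiv:1204.0668.

\bibitem{Sa} D. H. Sattinger, Monotone methods in nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 21 (1972), 979--1000.

\end{thebibliography}

\end{document}
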